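\documentclass[11pt]{amsart}
\usepackage[top=3cm, bottom=3.5cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\ddb{\partial\bar\partial}
\newcommand{\GO}{\omega_{\mathrm{GO}}}
\newcommand{\LF}{\omega_{\mathrm{LF}}}
\newtheorem{proposition}{Proposition}
\newtheorem{thm}{Theorem}
\DeclareMathOperator\Imm{Im}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Ric{Ric}

\begin{document}

\title[The continuity equation on Hopf and Inoue surfaces revisited]{Short proofs of the estimates for the continuity equation on Hopf and Inoue surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Shen-Smith on the continuity equation. On Inoue surfaces, a change of coordinates and the linear Schauder estimate replace the nonlinear second order estimates, and improve the rate of convergence from $s^{-1/4}$ to $s^{-1+\varepsilon}$. Their two theorems on Hopf manifolds follow from a single calculation.
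\end{abstract}

\maketitle

\section{Introduction}\label{s1}

La Nave-Tian \cite{LT} proposed an elliptic substitute for the K\"ahler-Ricci flow in the Analytic Minimal Model Program. Given a metric $\omega_0$ on a compact complex manifold, their continuity equation asks for metrics $\omega=\omega(s)$ with
\begin{align}\label{CE}
\omega=\omega_0-s\Ric(\omega),\qquad s\geq 0.
\end{align}
The equation makes sense for Hermitian metrics $\omega=ig_{j\bar k}dz^j\wedge d\bar z^k$ if $\Ric(\omega)=-i\ddb\log\det g$ is the Chern-Ricci form. Sherman-Weinkove \cite{SW} showed that it then has a unique solution on the same interval as the Chern-Ricci flow \cite{Gi,TW}, and described the solution on elliptic bundles. Shen-Smith \cite{SS} treated Hopf and Inoue surfaces, the class VII surfaces with $b_2=0$, building on results for the flow in \cite{TW,TWY,FTWZ,Ed}. In this paper we reprove their three theorems. Constants $C$ are always independent of $s$.

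The round Hopf manifold $M_\alpha$ is the quotient of $\mathbb C^n\setminus\{0\}$, $n\geq2$, by $(z^j)\mapsto(\alpha_jz^j)$, where $|\alpha_1|=\dots=|\alpha_n|\neq0,1$. Put $\omega_{\mathrm H}=i\ddb|z|^2/|z|^2$ and $\hat\omega=\omega_{\mathrm H}-s\Ric(\omega_{\mathrm H})$. We write $R(\omega)=\tr_\omega\Ric(\omega)$.

\begin{thm}\label{T1}
Let $\omega=\hat\omega+i\ddb\varphi$ be the solution of \eqref{CE} on $M_\alpha\times[0,\frac1n)$ starting at $\omega_0=\omega_{\mathrm H}+i\ddb\varphi_0$, with $\varphi$ normalized by \eqref{HopfNorm}. Then
\begin{enumerate}
\item $|\varphi|\leq C$
\item $C^{-1}\hat\omega^n\leq\omega^n\leq C\hat\omega^n$
\item $\omega\leq C\omega_{\mathrm H}$
\item $C^{-1}(1-ns)^{-1+\frac1n}\leq R(\omega)\leq C(1-ns)^{1-n}$, the lower bound for $s$ near $1/n$.
\end{enumerate}
For each $\gamma\in(0,1)$, the potentials subconverge in $C^{1,\gamma}$ as $s\to1/n$.
\end{thm}

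\noindent The restriction on $s$ in \textit{(4)} is also made in \cite[Propositions 3 and 6]{SS}. It is needed because $R(\omega_0)$ may be negative somewhere.

The Hopf surface $M_{\alpha,\beta}$ of class 1 is the quotient of $\mathbb C^2\setminus\{0\}$ by $(z,w)\mapsto(\alpha z,\beta w)$, where $1<|\alpha|\leq|\beta|$. It carries the Gauduchon-Ornea metric $\GO$ \cite{GO} and a non-negative form $\Theta$, both recalled in Section \ref{s3}. Put $\hat\omega=(1-2s)\GO+2s\Theta$.

\begin{thm}\label{T2}
Let $\omega=\hat\omega+i\ddb\varphi$ be the solution of \eqref{CE} on $M_{\alpha,\beta}\times[0,\frac12)$ starting at $\omega_0=\GO+i\ddb\varphi_0$, with $\varphi$ normalized by \eqref{HopfNorm}. Then all conclusions of Theorem \ref{T1} hold, with $n=2$ and with $\GO$ in place of $\omega_{\mathrm H}$.
\end{thm}

\noindent For these two theorems we keep the maximum principle argument of Tosatti-Weinkove \cite{TW}, Edwards \cite{Ed} and Shen-Smith. The simplification is that one calculation in the standard coordinates proves both. It amounts to completing a square, as in Cherrier's formula \cite{Ch}, but needs no connection, torsion or curvature tensor.

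Our main concern is the convergence theorem on Inoue surfaces, for the normalized equation
\begin{align}\label{NCE}
(s+1)\omega=\omega_0-s\Ric(\omega).
\end{align}
Let $M\in SL_3(\mathbb Z)$ have an eigenvalue $\lambda>1$ with real eigenvector $\ell$, and a non-real eigenvalue $\mu$ with eigenvector $m$. The surface $S_M$ \cite{In} is the quotient of $\mathbb C\times\mathbb H$ by the maps $(z,w)\mapsto(\mu z,\lambda w)$ and $(z,w)\mapsto(z+m_j,w+\ell_j)$. Write $w=x+iy$. Since $\lambda|\mu|^2=1$, the forms
\begin{align*}
\alpha=\frac{1}{4y^2}\,idw\wedge d\bar w,\qquad\beta=y\,idz\wedge d\bar z,\qquad\Omega=\alpha\wedge\beta
\end{align*}
descend to $S_M$. A real $(1,1)$-form $\LF$ is \emph{strongly flat along the leaves} if $\alpha\wedge\LF=c\,\Omega$ for a constant $c>0$. Angella-Tosatti \cite[Theorem 1.1]{AT} proved that for every Gauduchon metric $\omega'$ on $S_M$ there is a smooth function $u$ such that $\omega'+i\ddb u$ has this property. So if $\omega'$ is either Gauduchon or strongly flat along the leaves, any metric $\omega_0=\omega'+i\ddb\psi$ can be written as $\LF+i\ddb\varphi_0$. As in \cite{SS}, this defines the reference forms
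\begin{align*}
\hat\omega=\frac{\LF+s\alpha}{s+1}.
\end{align*}
Fix $s_0\geq0$ such that $\hat\omega>0$ for $s\geq s_0$. When $\LF$ is a metric, as it is taken to be in \cite{SS}, we let $s_0=0$.

\begin{thm}\label{T3}
Let $\omega=\hat\omega+i\ddb\varphi$ be the solution of \eqref{NCE} on $S_M\times[0,\infty)$ starting at such a metric $\omega_0$, with $\varphi$ normalized by \eqref{InoueNorm}. For each $\varepsilon\in(0,\frac12)$ there is a constant $C$ such that
\begin{enumerate}
\item $|\varphi|\leq C/(s+1)$
\item $e^{-C/s}\hat\omega^2\leq\omega^2\leq e^{C/s}\hat\omega^2$ for $s>s_0$
\item $(1-C(s+1)^{-1+\varepsilon})\hat\omega\leq\omega\leq(1+C(s+1)^{-1+\varepsilon})\hat\omega$ for $s\geq s_0$
\item $-C\omega\leq\Ric(\omega)\leq C\omega$.
\end{enumerate}
As $s\to\infty$, the Gromov-Hausdorff limit of $(S_M,\omega)$ is a circle.
\end{thm}

\noindent In \cite{SS}, part \textit{(3)} is stated with the weaker exponent $-1/4$; the argument there gives $-1/4$ for the traces and $-1/8$ for the metrics. That argument follows \cite{TWY,SW}, and Liang-Shen-Smith \cite{LSS} use it again on Oeljeklaus-Toma manifolds. It begins with Cherrier's formula and bounds for the torsion and curvature of $\hat\omega$. A maximum principle with the auxiliary function of Phong-Sturm \cite{PS} then shows that $\omega$ and $\hat\omega$ are uniformly equivalent, a second one gives decay of the traces, and an eigenvalue inequality converts this into \textit{(3)}.

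We need none of these steps. The available bound for the curvature of $\hat\omega$ grows like $\sqrt s$, but in the coordinates $(z/\sqrt s,w)$ the coefficients of $\hat\omega$ are uniformly Lipschitz, and this is enough for the linear Schauder estimate. In the same coordinates $\hat\omega$ solves the equation up to an error which is small in a H\"older norm. Hence there is an exact solution close to $\hat\omega$, and by uniqueness it is $\omega$.

The tools in this argument are known. Perturbing an approximate solution is a familiar approach to collapsing problems \cite{GW,Fi}, and estimates in uniform, possibly non-injective charts go back to Cheng-Yau and Tian-Yau \cite{CY,TY}. The stretching is that of Gross-Tosatti-Zhang \cite{GTZ}. It was applied to Inoue surfaces in \cite{AT,LSS}, after the second order estimate had been proved, to obtain higher regularity for special initial metrics. Our observation is that it gives the second order estimate itself, for all the initial metrics above.

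Section \ref{s2} contains the perturbation argument. Theorems \ref{T1} and \ref{T2} are proved together in Section \ref{s3}, and Theorem \ref{T3} in Section \ref{s4}.

\section{Preliminaries}\label{s2}

\noindent Let $X$ be a compact connected complex manifold of dimension $n$, let $B_r\subset\mathbb C^n$ be the ball of radius $r$ about $0$, and fix $\gamma\in(0,1)$. For a Hermitian metric $\chi$ write $\Delta_\chi=\chi^{j\bar k}\partial_j\partial_{\bar k}$. We use two facts from linear elliptic theory. First, $\Delta_\chi-1:C^{2,\gamma}(X)\to C^\gamma(X)$ is invertible, since it has index zero and is injective by the maximum principle. Second, suppose that a metric $\chi$ on $B_1$ satisfies
\begin{align}\label{Regular}
K^{-1}I\leq(\chi_{j\bar k})\leq KI,\qquad|d\chi_{j\bar k}|\leq K.
\end{align}
Then the interior Schauder estimate \cite[Theorem 6.2]{GT} states that, with $C=C(n,K,\gamma)$,
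\begin{align}\label{Schauder}
\|u\|_{C^{2,\gamma}(B_{1/2})}\leq C\left(\|\Delta_\chi u-u\|_{C^\gamma(B_1)}+\|u\|_{C^0(B_1)}\right).
\end{align}

Call a metric $\chi$ on $X$ \emph{$K$-regular} if for each $q\in X$ there is a holomorphic map $P_q:B_1\to X$ with $P_q(0)=q$ such that $P_q^*\chi$ satisfies \eqref{Regular}. We refer to the $P_q$ as charts, although they need not be injective. For a function $h$ on $X$ let
\begin{align*}
\|h\|_\gamma=\sup|h|+\sup_{q\neq q'}\frac{|h(q)-h(q')|}{d_\chi(q,q')^\gamma}.
\end{align*}
The numerator is at most $2\sup|h|$ and at most $d_\chi(q,q')\sup|dh|_\chi$, so
\begin{align}\label{Interpolation}
\|h\|_\gamma\leq\sup|h|+2(\sup|h|)^{1-\gamma}(\sup|dh|_\chi)^\gamma.
\end{align}
If $\chi$ is $K$-regular then, again with $C=C(n,K,\gamma)$,
\begin{align}\label{Norms}
C^{-1}\sup_q\|h\circ P_q\|_{C^\gamma(B_1)}\leq\|h\|_\gamma\leq C\sup_q\|h\circ P_q\|_{C^\gamma(B_{1/2})}.
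\end{align}
The first inequality holds because the charts are uniformly Lipschitz. The second holds because $P_q$ is a local diffeomorphism which changes lengths by a bounded factor, so every path from $q$ of length less than $C^{-1}$ lifts to a path from $0$ in $B_{1/2}$ of comparable length.

\begin{proposition}\label{Stability}
Let $\chi$ be a $K$-regular metric, and let $v,F$ be smooth functions with
\begin{align}\label{MA}
\log\frac{(\chi+i\ddb v)^n}{\chi^n}=v+F,\qquad\chi+i\ddb v>0.
\end{align}
Then $|v|\leq\sup|F|$. Moreover, there are $\delta,C>0$ depending only on $n,K,\gamma$ such that $\|F\|_\gamma\leq\delta$ implies $|i\ddb v|_\chi\leq C\|F\|_\gamma$.
\end{proposition}
\begin{proof}
We have $v+F\leq0$ at a maximum of $v$ and $v+F\geq0$ at a minimum, which gives the first claim.

Let $G=(\Delta_\chi-1)^{-1}$. The maximum principle gives $|Gh|\leq\sup|h|$ for $h\in C^\gamma(X)$. So by \eqref{Schauder} and \eqref{Norms}, the endomorphism $A_h=\chi^{-1}\ddb Gh$ satisfies
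\begin{align}\label{Linear}
\|A_h\|_{C^\gamma(B_{1/2})}\leq C\|h\|_\gamma
\end{align}
in every chart. When $\|h\|_\gamma$ is small we therefore have $\chi+i\ddb Gh>0$, and may define
\begin{align*}
Q(h)=\tr A_h-\log\det(I+A_h)=\sum_{k\geq2}\frac{(-1)^k}{k}\tr A_h^k.
\end{align*}
Since $\tr A_h=Gh+h$, the function $Gh$ solves \eqref{MA} exactly when $h=F+Q(h)$. The series starts with a quadratic term and $C^\gamma(B_{1/2})$ is a Banach algebra, so \eqref{Linear} and \eqref{Norms} give
\begin{align*}
\|Q(h)-Q(h')\|_\gamma\leq C(\|h\|_\gamma+\|h'\|_\gamma)\|h-h'\|_\gamma
\end{align*}
for small $h,h'$. Thus for small $\delta$ the map $h\mapsto F+Q(h)$ is a contraction of the ball $\|h\|_\gamma\leq2\|F\|_\gamma$ into itself. Let $h$ be its fixed point.

Now $v$ and $Gh$ both solve \eqref{MA}. At a maximum of $v-Gh$ we have $0<\chi+i\ddb v\leq\chi+i\ddb Gh$, and hence $v-Gh\leq0$. By symmetry $v=Gh$, and \eqref{Linear} is the required estimate.
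\end{proof}

\noindent The theorems are essentially about the end of the interval of existence. The next consequence of Proposition \ref{Stability} takes care of all other values of $s$, including those near $0$.

\begin{proposition}\label{Compact}
Let $\omega(s)$ solve \eqref{CE} for $s\in[0,T)$. On each compact subinterval of $[0,T)$ we have $C^{-1}\omega_0\leq\omega\leq C\omega_0$ and $|\Ric(\omega)|_\omega\leq C$.
\end{proposition}
\begin{proof}
Fix $t\in[0,T)$. For $s>0$ near $t$ set $\sigma=\omega(t)-(s-t)\Ric(\omega(t))$ and
\begin{align*}
\chi=\frac\sigma s,\qquad v=\log\frac{\omega(s)^n}{\omega(t)^n},\qquad F=\log\frac{\omega(t)^n}{\sigma^n}.
\end{align*}
Then $\chi+i\ddb v=\omega(s)/s$, equation \eqref{MA} holds, and $\|F\|_\gamma\leq C_t|s-t|$. Rescaling coordinate balls whose radius is a small fixed multiple of $\sqrt s$ shows that $\chi$ is $K$-regular with $K$ independent of $s$. Proposition \ref{Stability} gives $|\omega(s)-\sigma|_\sigma\leq C_t|s-t|$, and so $\omega(s)-\omega(t)=O(|s-t|)$ in $C^0$. Thus $\omega(s)$ is continuous in $s$. The form $\Ric(\omega(s))=(\omega_0-\omega(s))/s$ is then continuous for $s>0$, and the case $t=0$ shows that it is bounded near $s=0$.
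\end{proof}

\section{Hopf manifolds}\label{s3}

\noindent Let $X$ be the quotient of $\mathbb C^n\setminus\{0\}$, $n\geq 2$, by $(z^j)\mapsto(\alpha_jz^j)$, where all $|\alpha_j|>1$. After inverting the generator if necessary, this includes both $M_\alpha$ and $M_{\alpha,\beta}$. Following \cite{GO}, define a smooth function $\Phi>0$ on $\mathbb C^n\setminus\{0\}$ by
\begin{align}\label{Phi}
\sum_j|z^j|^2\Phi^{-a_j}=1,\qquad a_j=\frac{n\log|\alpha_j|}{\log|\alpha_1\cdots\alpha_n|}.
\end{align}
The generator multiplies $\Phi^{a_j}$ by $|\alpha_j|^2$, and $\sum a_j=n$. So the forms
\begin{align*}
\rho=i\ddb\log\Phi,\qquad\Theta=\frac{i\partial\Phi\wedge\bar\partial\Phi}{\Phi^2},\qquad\GO=\frac{i\ddb\Phi}{\Phi}=\rho+\Theta,\qquad\Omega_0=\frac{(i\ddb|z|^2)^n}{\Phi^n}
\end{align*}
descend to $X$. Let $\theta^j=dz^j-a_jz^j\partial\log\Phi$. Applying $\partial$ and $i\ddb$ to \eqref{Phi} gives
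\begin{align*}
\sum_j\Phi^{-a_j}\bar z^j\theta^j=0,\qquad\Big(\sum_ja_j|z^j|^2\Phi^{-a_j}\Big)\rho=\sum_j\Phi^{-a_j}\,i\theta^j\wedge\bar\theta^j.
\end{align*}
Hence $\rho\geq0$ and $\rho^n=0$. Also $\GO>0$, because the $\theta^j$ and $\partial\Phi$ span the $(1,0)$-forms. Put
\begin{align*}
\hat\omega=\GO-ns\rho=(1-ns)\rho+\Theta.
\end{align*}
Since $\rho^n=0$ and $\Theta^2=0$, we have $\hat\omega^n=(1-ns)^{n-1}\GO^n$.

For $n=2$ this is the reference metric of Theorem \ref{T2}. In the round case $\Phi=|z|^2$, $\GO=\omega_{\mathrm H}$ and $\Ric(\omega_{\mathrm H})=n\rho$, so it is that of Theorem \ref{T1}. For the rest of this section $\omega$ solves \eqref{CE} on $X\times[0,\frac1n)$ with $\omega_0=\GO+i\ddb\varphi_0$, and
\begin{align}\label{HopfNorm}
\varphi=\varphi_0+s\log\frac{\omega^n}{(1-ns)^{n-1}\Omega_0}.
\end{align}
Applying $i\ddb$ and using \eqref{CE} confirms that $\omega=\hat\omega+i\ddb\varphi$.

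Parts \textit{(1)} and \textit{(2)} of both theorems are obtained as in \cite{SS}:

\begin{proposition}\label{HopfC0}
We have $|\varphi|\leq C$ and $C^{-1}\hat\omega^n\leq\omega^n\leq C\hat\omega^n$.
\end{proposition}
\begin{proof}
With $f=\log(\GO^n/\Omega_0)$, equation \eqref{HopfNorm} reads $\varphi=\varphi_0+sf+s\log(\omega^n/\hat\omega^n)$. The last term is non-positive at a maximum of $\varphi$ and non-negative at a minimum, so $|\varphi|\leq\sup|\varphi_0+sf|$. The same equation now bounds $\log(\omega^n/\hat\omega^n)$ for $s\geq\frac1{2n}$, and Proposition \ref{Compact} bounds it for $s\leq\frac1{2n}$.
\end{proof}

\noindent Part \textit{(3)} comes from estimating one diagonal entry of the metric at a time:

\begin{proposition}\label{HopfC2}
We have $\omega\leq C\GO$.
\end{proposition}
\begin{proof}
Let $s>0$. Fix an index $p$, which is not summed, and put $h=a_p\log\Phi$. In the standard coordinates, $H=e^hg_{p\bar p}$ is invariant and so defines a function on $X$. It suffices to bound $H$ for each $p$. We compute on a fixed compact subset of $\mathbb C^n\setminus\{0\}$ which covers $X$. Since $\omega-\omega_0$ is closed,
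\begin{align*}
\partial_jg_{p\bar p}=\partial_pg_{j\bar p}+O(1),\qquad\partial_j\partial_{\bar k}g_{p\bar p}=\partial_p\partial_{\bar p}g_{j\bar k}+O(1),
\end{align*}
where the errors involve only $\omega_0$. By the product rule,
\begin{align*}
e^{-h}\Delta_\omega H
&\geq g^{j\bar k}\left(\partial_p\partial_{\bar p}g_{j\bar k}+h_{\bar k}\partial_pg_{j\bar p}+h_j\partial_{\bar p}g_{p\bar k}+h_jh_{\bar k}g_{p\bar p}\right)+g_{p\bar p}\Delta_\omega h-C\tr_\omega\GO\\
&=\partial_p\partial_{\bar p}\log\det g+g^{j\bar k}g^{l\bar m}E_{j\bar m}\overline{E_{k\bar l}}+g_{p\bar p}\Delta_\omega h-C\tr_\omega\GO,
\end{align*}
where $E_{j\bar m}=\partial_pg_{j\bar m}+h_jg_{p\bar m}$, and we have used
\begin{align*}
\partial_p\partial_{\bar p}\log\det g=g^{j\bar k}\partial_p\partial_{\bar p}g_{j\bar k}-g^{j\bar k}g^{l\bar m}\partial_pg_{j\bar m}\partial_{\bar p}g_{l\bar k}.
\end{align*}
The term in $E$ is non-negative, and $\partial_p\partial_{\bar p}\log\det g=(g-g_0)_{p\bar p}/s$ by \eqref{CE}. So for a uniform constant $A>0$,
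\begin{align*}
\Delta_\omega H\geq\frac{H-C}{s}+a_pH\tr_\omega\rho-A\tr_\omega\GO.
\end{align*}
Since $\Delta_\omega\varphi=n-\tr_\omega\GO+ns\tr_\omega\rho$, with $ns<1$ and $\rho\geq0$, it follows that
\begin{align*}
\Delta_\omega(H-A\varphi)\geq\frac{H-C-A}{s}+(a_pH-A)\tr_\omega\rho.
\end{align*}
At a maximum of $H-A\varphi$ this forces $H\leq\max(C+A,A/a_p)$. As $\varphi$ is bounded, so is $H$.
\end{proof}

\noindent The remaining assertions of Theorems \ref{T1} and \ref{T2} follow as in \cite{SS}:

\begin{proposition}
We have $R(\omega)\leq C(1-ns)^{1-n}$, and $R(\omega)\geq C^{-1}(1-ns)^{-1+\frac1n}$ for $s$ near $1/n$. The family $\varphi(s)$ is precompact in $C^{1,\gamma}$.
\end{proposition}
\begin{proof}
By Propositions \ref{HopfC0} and \ref{HopfC2}, the eigenvalues of $\omega$ with respect to $\omega_0$ are bounded above and their product is comparable to $(1-ns)^{n-1}$. So each is at least $C^{-1}(1-ns)^{n-1}$. Together with the arithmetic-geometric mean inequality, this gives
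\begin{align*}
C^{-1}(1-ns)^{-1+\frac1n}\leq\tr_\omega\omega_0\leq C(1-ns)^{1-n}.
\end{align*}
The trace of \eqref{CE} is $sR(\omega)=\tr_\omega\omega_0-n$, so both curvature bounds hold near $s=1/n$. Proposition \ref{Compact} gives the upper bound elsewhere. Finally, $\varphi$ and $\Delta_{\GO}\varphi=\tr_{\GO}(\omega-\hat\omega)$ are bounded. Hence $\varphi$ is bounded in $W^{2,r}$ for every $r<\infty$ \cite[Theorem 9.11]{GT}, and this space embeds compactly in $C^{1,\gamma}$ for large $r$.
\end{proof}

\section{Inoue surfaces}\label{s4}

\noindent Let $X=S_M$, and let $\omega$ solve \eqref{NCE} with $\omega_0=\LF+i\ddb\varphi_0$. The vectors $(m_j,\ell_j)$ generate a lattice $\Lambda\subset\mathbb C\times\mathbb R$, which the map $(z,x)\mapsto(\mu z,\lambda x)$ carries onto itself. The function $y$, taken modulo multiplication by $\lambda$, fibers $X$ over a circle with fiber $(\mathbb C\times\mathbb R)/\Lambda$.

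We normalize the potential as in \cite{SS}, by $\varphi(0)=\varphi_0$ and
\begin{align}\label{InoueNorm}
(s+1)\varphi=\varphi_0+s\log\frac{(s+1)^2\omega^2}{2cs\,\Omega}.
\end{align}
Since $i\ddb\log\Omega=\alpha$, equation \eqref{NCE} confirms that $\omega=\hat\omega+i\ddb\varphi$. Strong flatness gives $(s+1)^2\hat\omega^2=2cs(1+f/s)\Omega$, where $f=\LF^2/(2c\,\Omega)$. So for large $s$, equation \eqref{InoueNorm} is precisely \eqref{MA} with
\begin{align}\label{Data}
\chi=\frac{s+1}{s}\,\hat\omega=\alpha+\frac{\LF}{s},\qquad v=\frac{s+1}{s}\,\varphi,\qquad F=-\frac{\varphi_0}{s}-\log\left(1+\frac fs\right).
\end{align}

The key point is that Proposition \ref{Stability} applies to these data uniformly in $s$:

\begin{proposition}\label{Charts}
For large $s$ the form $\chi$ is a $K$-regular metric, with $K$ independent of $s$. Moreover $|F|\leq C/s$ and $\|F\|_\gamma\leq Cs^{-1+\gamma/2}$.
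\end{proposition}
\begin{proof}
Lift $q\in X$ to a point $(z_0,w_0)$ with $2\leq\Imm w_0\leq2\lambda$. Let $P_q$ be the map
\begin{align*}
B_1\ni(\zeta,\xi)\mapsto(z_0+\sqrt s\,\zeta,\ w_0+\xi)
\end{align*}
followed by the projection to $X$. The displayed map takes values in the slab $1\leq y\leq2\lambda+1$, which is compact modulo $\Lambda$. On this slab, the coefficients in $(z,w)$ of any fixed smooth form on $X$ are $\Lambda$-periodic, hence bounded together with their derivatives.

Let $\eta_{z\bar z},\eta_{z\bar w},\eta_{w\bar z},\eta_{w\bar w}$ be the coefficients of $\LF$. Strong flatness says that $\eta_{z\bar z}=cy$, so the matrix of $P_q^*\chi$ is
\begin{align}\label{Matrix}
\begin{pmatrix}cy&0\\0&\frac1{4y^2}\end{pmatrix}
+\frac1{\sqrt s}\begin{pmatrix}0&\eta_{z\bar w}\\ \eta_{w\bar z}&s^{-1/2}\eta_{w\bar w}\end{pmatrix}.
\end{align}
The first term does not depend on $\zeta$ or $s$, and satisfies \eqref{Regular} uniformly. The second is $O(s^{-1/2})$, and its first derivatives are bounded because a derivative in $(\zeta,\xi)$ costs at most a factor $\sqrt s$. So $\chi$ is $K$-regular for large $s$.

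In the same way, \eqref{Data} gives $|F|\leq C/s$ and $|dF|_\chi\leq C/\sqrt s$. The bound on $\|F\|_\gamma$ follows from \eqref{Interpolation}.
\end{proof}

\noindent All four estimates now follow at once:

\begin{proposition}
Parts (1)--(4) of Theorem \ref{T3} hold.
\end{proposition}
\begin{proof}
Take $\gamma=2\varepsilon$. By Propositions \ref{Stability} and \ref{Charts}, for all $s$ larger than some $s_1$,
\begin{align*}
|\varphi|\leq|v|\leq\frac Cs,\qquad\left|\log\frac{\omega^2}{\hat\omega^2}\right|=|v+F|\leq\frac Cs,\qquad|\omega-\hat\omega|_{\hat\omega}=|i\ddb v|_\chi\leq Cs^{-1+\varepsilon}.
\end{align*}
These are \textit{(1)}, \textit{(2)} and \textit{(3)}. The form $\omega_0/s$ has bounded coefficients in the charts $P_q$, so after increasing $s_1$ we have $0<\omega_0/s\leq C\chi\leq C'\omega$. Since $\Ric(\omega)=\omega_0/s-(1+1/s)\omega$, this gives \textit{(4)}.

For $s\leq s_1$ apply Proposition \ref{Compact} to $(s+1)\omega$, which solves \eqref{CE}. It gives \textit{(4)} directly, and \textit{(1)} by \eqref{InoueNorm}. It also shows that $\omega$ and $\hat\omega$ are uniformly equivalent on $[s_0,s_1]$, so \textit{(2)} and \textit{(3)} hold there after enlarging $C$.
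\end{proof}

\noindent It remains to identify the limit. This step is well known (see \cite{FTWZ}), and we include a proof for completeness:

\begin{proposition}
As $s\to\infty$, the Gromov-Hausdorff distance from $(X,\omega)$ to the circle of length $(\log\lambda)/\sqrt2$ is $O(s^{-1/3})$.
\end{proposition}
\begin{proof}
By \textit{(3)} and \eqref{Matrix}, lengths measured by $\omega$ and by $\alpha+c\beta/s$ agree up to a factor $1+O(s^{-1/2})$. So it suffices to treat the latter, whose Riemannian metric is
\begin{align*}
\frac{dx^2+dy^2}{2y^2}+\frac{2cy}{s}|dz|^2.
\end{align*}
For this metric $(\log y)/\sqrt2$ is a Riemannian submersion onto the stated circle, so it distorts distances by at most the largest diameter of a fiber. To bound this diameter we may assume $1\leq y\leq\lambda$. Applying $(z,x)\mapsto(\mu^{-k}z,\lambda^{-k}x)$, $k\in\mathbb N$, to a fixed fundamental parallelepiped of $\Lambda$ produces another one. Since $|\mu|=\lambda^{-1/2}$, every fiber therefore has diameter at most $C(\lambda^{k/2}s^{-1/2}+\lambda^{-k})$. Choosing $\lambda^k$ comparable to $s^{1/3}$ completes the proof of the proposition and of Theorem \ref{T3}.
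\end{proof}

\end{document}
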